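\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\su}[1]{\langle #1\rangle}

\begin{document}

\title[Combinatorial vector fields on uniform grids]{Combinatorial vector fields on uniform grids and the Conley index of flows}
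\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Applications of combinatorial dynamics to differential equations and to sampled data call for a convergent passage from a flow to a combinatorial vector field in the sense of Forman. The formal ties known so far lead mostly in the opposite direction. Given a Lipschitz vector field in any dimension, we construct by a local rule a combinatorial vector field on the standard cubical grid of mesh $h$, all of whose solutions follow the flow with error $O(h^{1/3})$ per unit time. We prove that it recovers the homotopy Conley index of every isolated invariant set, and every Morse decomposition, once $h$ is small. Hyperbolic equilibria can be represented by single critical cells, and all orbits of a hyperbolic basic set are traced at one fixed resolution. We also give a finite test which validates the index from noisy samples of the vector field.
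\end{abstract}

\maketitle

\section{Introduction}

The Conley index \cite{C78} persists under perturbation, and for this reason it can be read off from finite approximations of a dynamical system. For maps the approximations are multivalued maps. Their index theory was started in \cite{KM95}, rebuilt on weak index pairs in \cite{BM16,B17}, and applied to data in \cite{BMMP20}. For flows the natural finite object is a combinatorial vector field in the sense of Forman \cite{Fo98b}, that is, a matching of cells with their facets. Such fields, and the more general multivector fields, have a Conley theory of their own (cf. \cite{M17,BKMW20}).

Two aims are set out in \cite{B17}: to infer dynamics from finitely many samples, and to link Forman's dynamics with classical dynamics at the level of the Conley index. One half of this link is now well understood. Every combinatorial vector field on a simplicial complex is modelled by a multivalued map \cite{KMW16,BKMW20} and by a semiflow \cite{MW21}. The other half, which Mrozek singles out in \cite{M17} as the more important one for applications, asks for a scheme that approximates a given flow by combinatorial fields.

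There are several partial answers. The constructions in \cite{BKM07,MSTW22} start from a cell decomposition suitably placed with respect to the flow. Gradient flows are realized combinatorially in \cite{G10,Be16}, on triangulations chosen for the given function. Combinatorial fields are fitted to data by optimization in \cite{DW25}. On a fixed grid the paths of the usual discrete gradient \cite{RWS11} need not approach the true gradient lines, and randomized remedies are studied, probabilistically or experimentally, in \cite{GBP12,RGHWS12}. Enclosures of a time-$t$ map do recover the index (cf. \cite{MMW16}), but they are not combinatorial vector fields, and they require integrating the equation. As far as we know, no scheme producing combinatorial vector fields was known to converge for general flows.

The difficulty is that a grid offers only finitely many directions, and that combinatorial solutions branch. Recording the faces crossed by the flow creates false recurrence at every resolution (cf. Example \ref{ex:spiral}). A convergent scheme has to control all branches at once, in cells of all dimensions.

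In this paper we give such a scheme for every Lipschitz vector field $v$ on $\R^n$. It uses the standard cubical grid of mesh $h$, and it decides how to match a cell from the values of $v$ at neighboring cells and from the coordinates of the cell. Every solution $y$ of the resulting combinatorial vector field satisfies
\begin{equation}\label{eq:intro}
|y(t+s)-\varphi_s(y(t))|\le Ch^{1/3}\qquad\text{for }0\le s\le1,
\end{equation}
where $\varphi$ is the flow of $v$. We then show that an estimate of this kind forces the combinatorial and the classical Conley indices to agree. We do not treat general meshes, and we do not claim that the exponent $1/3$ is optimal.

Some of our tools have known ancestors. The classes of cells in Section \ref{sec:constr} play the role of the lower stars of \cite{RWS11}, without a function to order the vertices. The choice of a direction in each class is a deterministic substitute for the random choice in \cite{GBP12,RGHWS12}, in the spirit of digital straight lines \cite{Br65}. The indices are compared by interleaving index pairs, as in the proofs of the homotopy property in \cite{M90,B17}.

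The paper is arranged as follows. Section \ref{sec:prel} fixes the terminology, and Section \ref{sec:constr} contains the construction. In Section \ref{sec:conv} we prove \eqref{eq:intro} (cf. Theorem \ref{thm:conv}). In Section \ref{sec:index} we show that the combinatorial field recovers the homotopy Conley index, with an explicit condition on the error, and Morse decompositions (cf. Theorems \ref{thm:index} and \ref{thm:morse}). Section \ref{sec:equil} refines the construction so that a hyperbolic equilibrium becomes exactly one critical cell (cf. Theorem \ref{thm:equil}). Section \ref{sec:hyp} shows that all orbits of a hyperbolic basic set are reproduced on a single grid (cf. Theorem \ref{thm:hyp}). The last section deals with vector fields known only through noisy samples (cf. Theorem \ref{thm:data}).

\section{Preliminaries}\label{sec:prel}

We write $|x|$, $\|x\|$ and $|x|_2$ for the maximum norm, the $\ell^1$ norm and the Euclidean norm on $\R^n$. Distances refer to the maximum norm. Throughout, $L\ge1$ and $v:\R^n\to\R^n$ satisfies
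\begin{equation}\label{eq:L}
|v(x)|\le L,\qquad |v(x)-v(x')|\le L|x-x'|.
\end{equation}
Every locally Lipschitz field has this form after a cut-off outside a bounded set. The flow $\varphi$ of $v$ satisfies $|\varphi_t(x)-\varphi_t(x')|\le e^{L|t|}|x-x'|$.

The union of the full orbits contained in a compact set $N$ is denoted by $\Inv N$. If $\Inv N\subset\Int N$, then $N$ is an \emph{isolating neighborhood}. In this case the Conley index $\Con(\Inv N)$ is the pointed homotopy type of the quotient of any index pair \cite{C78}. By $Y^\infty$ we mean the one-point compactification of $Y$, pointed at $\infty$.

A \emph{cell} of the grid of mesh $h$ is a product of $n$ factors, each of the form $\{kh\}$ or $[kh,(k+1)h]$ with $k\in\Z$. It is \emph{extended} in direction $j$ if its $j$th factor is an interval. A \emph{facet} is a face of codimension one. In formulas we identify a cell with its center, so the cells form the lattice $\frac h2\Z^n$.

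\begin{df}[cf. \cite{Fo98b,BKMW20}]
A \emph{combinatorial vector field} $V$ is a partition of the cells into \emph{vectors}. A vector $\alpha$ is either a single \emph{critical} cell $\alpha^-=\alpha^+$, or an \emph{arrow}, which consists of a \emph{head} $\alpha^+$ and a \emph{tail} $\alpha^-$, a facet of $\alpha^+$. The \emph{position} of $\alpha$ is the center of $\alpha^-$, and its \emph{index} is $\dim\alpha^-$.

There is a \emph{transition} $\alpha\to\beta$ if $\beta\ne\alpha$ and $\beta^-$ is a face of $\alpha^+$, or if $\beta=\alpha$ is critical. A \emph{solution} is a sequence of consecutive transitions. It is \emph{full} if it is bi-infinite, and a \emph{cycle} if it is closed and of positive length.
\end{df}

This is the usual dynamics of $V$, with the two cells of each arrow merged into one state. A transition moves the position by at most $h$. It does not raise the index, and it lowers the index when it leaves a critical vector.

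We say that a solution lies in a set $N$ if its positions do. The set of vectors on full solutions in $N$ is denoted by $\Inv_VN$. For a set $\cW$ of vectors, $\su\cW$ is the union of the relative interiors of their cells. A finite union $\cS$ of full solutions is an \emph{isolated invariant set} if $\su\cS$ is locally closed. Its \emph{Conley index} is the pointed homotopy type of $\su\cS^\infty$, whose reduced homology is the index used in \cite{BKMW20}.

\begin{df}
The field $V$ is \emph{$\eps$-faithful} to $v$ if $h\le\eps$ and one can assign a \emph{duration} $\tau(\alpha)>0$ to each vector so that the following holds. Given a solution, let $y(t)$ be the step function which stays at the position of each successive vector $\alpha$ for a half-open time interval of length $\tau(\alpha)$. Then
\begin{equation}\label{eq:faith}
|y(t+s)-\varphi_s(y(t))|\le\eps
\end{equation}
whenever $0\le s\le1$ and both values of $y$ are defined.
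\end{df}

Call $\cA\subset\cW$ \emph{closed in $\cW$} if there is no transition from $\cA$ to $\cW\setminus\cA$. If $\cW$ is finite and $\su\cW$ is locally closed, then $\su\cW^\infty$ is a CW complex. In this case $\su\cA^\infty$ is a subcomplex, with quotient $\su{\cW\setminus\cA}^\infty$. We need the following standard fact from discrete Morse theory \cite{Fo98a}.

\begin{lm}\label{lm:collapse}
In this situation the inclusion of $\su\cA^\infty$ is a homotopy equivalence if $\cW\setminus\cA$ contains no cycle. The quotient map is a homotopy equivalence if $\cA$ contains no cycle.
\end{lm}

\begin{proof}
If $\cW\setminus\cA$ is nonempty and contains no cycle, then one of its vectors receives no transition from $\cW$. It is an arrow, and its cells are not faces of cells of other vectors in $\cW$. An elementary collapse removes it, and the first claim follows by induction. If $\cA$ contains no cycle, the first claim applied to $\varnothing\subset\cA$ shows that $\su\cA^\infty$ is contractible. This gives the second claim.
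\end{proof}

\section{Construction of the combinatorial vector field}\label{sec:constr}

We begin with the obstacle that the construction has to avoid.

\begin{ex}\label{ex:spiral}
Let $v(x)=(-x_2-x_1/2,\ x_1-x_2/2)$ on a large square around the origin. All orbits near the origin converge to it. For $k\ge1$ consider the ring of two-dimensional cells whose centers have norm $(k+\frac12)h$. On the edges between consecutive cells of its right side we have $v_2\ge kh/2>0$. By symmetry, the flow crosses each edge between consecutive cells of the ring counterclockwise. So a graph which records all crossings made by the flow has cycles at all distances from the origin, however small $h$ is.

A rule which depends only on nearby values of $v$ and commutes with translations fails as well. For a constant field in the plane it moves all vertices along the same axis, or does not move them at all.
\end{ex}

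Assume that $h\le(n+1)^{-3}$ and put
\[
q:=\lceil h^{-1/3}\rceil,\qquad \rho:=40nLq^2h .
\]
Then $q>n$ and $40nLh^{1/3}\le\rho\le160nLh^{1/3}$. Let $e_1,\dots,e_n$ be the standard basis.

\begin{df}
Let $s=\pm1$, let $\sigma$ be a cell not extended in direction $j$, and let $\sigma'=\sigma+\frac{sh}2e_j$. The pair $\{\sigma,\sigma'\}$ is a \emph{$j$-link of sign $s$} if
\[
s\,v_j(\sigma)>Lh\quad\text{and}\quad s\,v_j(\sigma')>Lh .
\]
We then call $\sigma$ the \emph{rear} facet and $\sigma'+\frac{sh}2e_j$ the \emph{front} facet of $\sigma'$ in direction $j$. The $j$th coordinates of $\sigma$ and $\sigma'$ are the \emph{values} of the link. A \emph{class} is a connected component of the graph formed by all cells and all links.
\end{df}

Each cell belongs to at most one $j$-link, because the sign of $v_j$ determines its partner. By \eqref{eq:L}, links have the following property.
\begin{equation}\label{eq:sign}
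\begin{minipage}{0.85\textwidth}
If $\sigma$ belongs to a $j$-link of sign $s$, and $x$ is a cell with $|x-\sigma|\le h/2$ whose $j$th coordinate is a value of the link, then $s\,v_j(x)>0$.
\end{minipage}
\end{equation}

\begin{lm}\label{lm:class}
If a class contains no $j$-link, then the $j$th coordinate is constant on it. Otherwise all its $j$-links have the same sign $s$ and the same values, and each of its cells has one of these values as $j$th coordinate and satisfies $s\,v_j>0$. In particular, a class has diameter at most $h/2$.
\end{lm}

\begin{proof}
Build the class from one cell by adding links one at a time, each through a cell $x$ already present. Assume that the statements on the signs of links and on coordinates hold for the part built so far. Its diameter is then at most $h/2$. If we add the first $j$-link, there is nothing to check. If we add a later one, then by \eqref{eq:sign} the number $v_j(x)$ has the sign of the earlier $j$-links. So the new link has that sign too. It also has the same values, since the sign and one value determine the other. Finally, the inequality $s\,v_j>0$ follows from \eqref{eq:sign}.
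\end{proof}

A direction $j$ is \emph{complete} for a class if each cell of the class belongs to a $j$-link. The $j$-links then partition the class into arrows. It remains to choose among the complete directions.

Where $v\ne0$ put $P:=v/\|v\|$. Divide $[0,1)$ into consecutive half-open intervals $I_1(x),\dots,I_n(x)$ of lengths $|P_1(x)|,\dots,|P_n(x)|$. For a cell $x$ with $v(x)\neq0$ let
\[
c_j(x):=\max\{-1,\min\{1,2qP_j(x)\}\},\qquad
a_j(x):=\begin{cases}\lfloor x_j/h\rfloor&\text{if }v_j(x)\ge0,\\ \lceil x_j/h\rceil&\text{if }v_j(x)<0.\end{cases}
\]
With $\{\cdot\}$ denoting the fractional part, define the \emph{phase}
\begin{equation}\label{eq:phase}
\omega(x):=\Big\{\sum_{j=1}^nc_j(x)\,\{a_j(x)/q\}\Big\}\in[0,1).
\end{equation}

\begin{df}\label{df:V}
The field $V_h$ is defined class by class. Let $r$ be the lexicographically first cell of the class, called its \emph{representative}. If $v(r)=0$, all cells of the class are critical. Otherwise let $j_0$ be given by $\omega(r)\in I_{j_0}(r)$, and let $j_1$ be the first index maximizing $|v_j(r)|$.
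\begin{itemize}
\item[(a)] If $j_0$ is complete and $|P_{j_0}(r)|\ge1/q$, select $j_0$.
\item[(b)] If (a) does not apply and $j_1$ is complete, select $j_1$.
\end{itemize}
If a direction $j$ is selected, the $j$-links of the class are the arrows. If none is selected, all its cells are critical. The duration of a vector at position $x$ is
\[
\tau:=h/\max\{\|v(x)\|,\rho\}.
\]
\end{df}

A selected direction always satisfies $|P_j(r)|\ge1/q$, since $|P_{j_1}(r)|\ge1/n$.

\section{Convergence property}\label{sec:conv}

\begin{thm}[Convergence property]\label{thm:conv}
There is a constant $C$, depending only on $n$ and $L$, such that $V_h$ is $Ch^{1/3}$-faithful to $v$ for all $h\le(n+1)^{-3}$. Every critical cell $\sigma$ of $V_h$ satisfies $|v(\sigma)|\le3Lh$.
\end{thm}

Let us first describe the idea. A transition which keeps the index extends the current cell in the selected direction and then passes to a facet. That facet cannot be a rear one. So the net displacement depends only on how often each direction was selected, whichever branch is taken. At the same time the phase advances by $1/q$ per transition on every branch. Hence direction $j$ is selected with frequency $|P_j|$. The weights $c_j$ prevent the phase from jumping when $v_j$ changes sign. The following lemma makes this precise.

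\begin{lm}\label{lm:window}
Let $\alpha_0\to\dots\to\alpha_l$ be a solution of constant index with positions $x^0,\dots,x^l$. Assume that $m:=\|v(x^0)\|\ge\rho$ and $l\le kq$, where $k:=\lfloor m/\rho\rfloor$. Then all $\alpha_i$ are arrows, $\|v(x^i)-v(x^0)\|\le m/(20q)$, and
\begin{equation}\label{eq:window}
x^l-x^0=lh\,P(x^0)+O\big((k+q)h\big).
\end{equation}
The implied constant depends only on $n$.
\end{lm}

\begin{proof}
Let $r^i$ be the representative of the class of $\alpha_i$. The ball $B$ of radius $2kqh$ about $x^0$ contains these classes and all cells within $h/2$ of them. On $B$ we have
\begin{equation}\label{eq:var}
\|v-v(x^0)\|\le2nLkqh\le\frac m{20q},\qquad\|P-P(x^0)\|\le\frac1{10q}.
\end{equation}
In particular $\|v\|\ge m/2$ on $B$.

Call $j$ \emph{moving} if $|P_j(x^0)|\ge4/(5q)$, and \emph{frozen} otherwise. For a moving $j$ let $s_j$ be the sign of $v_j(x^0)$. On $B$ we then have $s_jP_j\ge7/(10q)$, so
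\[
c_j=s_j,\qquad s_jv_j\ge7\rho/(20q)>Lh .
\]
Thus each moving direction is complete for all our classes. For a frozen $j$ we have $|P_j|<1/q$ on $B$, so $j$ is never selected. The index $j_1$ of Definition \ref{df:V} is moving, and therefore all $\alpha_i$ are arrows. Moreover, case (a) applies exactly when $|P_{j_0}(r^i)|\ge1/q$.

\emph{Step 1: displacement.} The head $\alpha_i^+$ arises from $\alpha_i^-$ by extension in the selected direction $j$. This moves the center by $s_jhe_j/2$. As the index is constant, $\alpha_{i+1}^-$ is a facet of $\alpha_i^+$, obtained by shrinking some direction $d$.

Suppose that $d$ is moving. The rear facet of $\alpha_i^+$ in direction $d$ belongs to the class of $\alpha_i$. If $d=j$, it is $\alpha_i^-$. If $d\ne j$, it is extended in direction $j$, so it is a head. In neither case is it $\alpha_{i+1}^-$. Hence $\alpha_{i+1}^-$ is the front facet, and the center moves by $s_dhe_d/2$.

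A frozen direction is never extended, so it is shrunk at most once. In a moving direction extensions and shrinkings alternate. Therefore, if $N_j$ is the number of $i<l$ for which $j$ is selected, then
\begin{equation}\label{eq:disp}
x^l_j-x^0_j=\begin{cases}s_jN_jh+O(h)&\text{for moving }j,\\O(h)&\text{for frozen }j.\end{cases}
\end{equation}

\emph{Step 2: phase.} Divide the $l$ transitions into consecutive blocks of $q$, the last one possibly shorter. Call a block \emph{good} if it has $q$ transitions and none of them shrinks a frozen direction. There are at most $k$ blocks, and at most $n+1$ of them are not good. Fix a good block, and let $i=i_0+t$, $0\le t<q$, be the indices at which its transitions start.

By Step 1 the sum of $s_jx^i_j/h$ over the moving $j$ increases by exactly $1$ when $t$ does. Also $|a_j(r^i)-x^i_j/h|\le1$. So the moving terms of \eqref{eq:phase} at $r^i$ add up, modulo $1$, to a constant plus $t/q+O(1/q)$.

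Now let $j$ be frozen. Then $z:=x^i_j/h$ is constant on the block. We claim that the $j$th term of \eqref{eq:phase} at $r^i$ equals $\psi(c_j(r^i))$, where
\[
\psi(c):=\begin{cases}c\,\{\lfloor z\rfloor/q\}&\text{if }c\ge0,\\c\,\{\lceil z\rceil/q\}&\text{if }c<0.\end{cases}
\]
This is clear if $r^i_j=x^i_j$. If not, Lemma \ref{lm:class} shows that these two numbers are the values of a $j$-link whose sign is that of $v_j(r^i)$. After division by $h$ they have the same floor if the sign is positive, and the same ceiling if it is negative. The claim follows.

The function $\psi$ is $1$-Lipschitz. Since $|r^i-r^{i_0}|\le qh$, we have
\[
|c_j(r^i)-c_j(r^{i_0})|\le2q\cdot\frac{2nLqh}{m/2}=\frac\rho{5m}\le\frac1k .
\]
Altogether, for some $\omega_0$ depending on the block,
\begin{equation}\label{eq:equi}
\omega(r^{i_0+t})=\omega_0+\frac tq+O\Big(\frac1q+\frac1k\Big)\pmod1 .
\end{equation}

\emph{Step 3: frequencies.} By \eqref{eq:var} the endpoints of $I_j(r^i)$ and $I_j(x^0)$ differ by at most $1/q$. The points $\omega_0+t/q$ are equally spaced on the circle. So \eqref{eq:equi} shows that $j_0=j$ for
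\begin{equation}\label{eq:freq}
q|P_j(x^0)|+O(1+q/k)
\end{equation}
values of $t$. Case (b) occurs only if $|P_{j_0}(x^0)|<2/q$, hence for $O(1+q/k)$ values of $t$. Thus \eqref{eq:freq} is also the number of selections of $j$ in a good block. Summing over all blocks we get $N_j=l|P_j(x^0)|+O(k+q)$. For frozen $j$ we have $l|P_j(x^0)|\le k$. Now \eqref{eq:window} follows from \eqref{eq:disp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Suppose that $|v(\sigma)|>3Lh$, and let $r$ represent the class of $\sigma$. Then $|v(r)|>2Lh$. So $v_{j_1}$ has constant sign and modulus greater than $Lh$ within distance $h$ of $r$. Hence $j_1$ is complete and $\sigma$ is not critical.

For a finite solution with positions $x^0,\dots,x^l$ and durations $\tau_i$ put
\[
E:=x^l-x^0-\sum_{i<l}\tau_iv(x^i),\qquad T:=\sum_{i<l}\tau_i .
\]
Both quantities are additive under concatenation. We claim that
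\begin{equation}\label{eq:E}
|E|\le C(h^{2/3}+h^{1/3}T).
\end{equation}
At most $n$ transitions lower the index, and each contributes at most $2h$ to $|E|$. So we may assume that the index is constant. Cut the solution into pieces, beginning at its start. At a position where $\|v\|<\rho$ take one transition. At any other position take $kq$ transitions, with $k$ as in Lemma \ref{lm:window}, or all remaining ones if fewer are left.

A piece of the first kind has $T=h/\rho$ and $|E|\le2h=2\rho T$. On a piece of the second kind Lemma \ref{lm:window} gives $\tau_iv(x^i)=hP(x^0)+O(h/q)$, where $x^0$ now denotes the start of the piece. Hence $E=O((k+q)h)$. Since $k\le nL/\rho\le h^{-1/3}$, this is $O(h^{2/3})$, which accounts for the last piece. Every other piece of the second kind has $T\ge kqh/(2m)$. As $k\ge m/(2\rho)$, it satisfies
\[
|E|/T=O(m/q+m/k)=O(L/q+\rho)=O(Lh^{1/3}).
\]
This proves \eqref{eq:E}.

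Finally, $\tau_i\le h^{2/3}$ and $|\tau_iv(x^i)|\le h$. So \eqref{eq:E} yields
\[
\Big|y(t+s)-y(t)-\int_t^{t+s}v(y(u))\,du\Big|\le Ch^{1/3}\qquad\text{for }0\le s\le1,
\]
with a larger $C$. Gronwall's inequality gives \eqref{eq:faith} with $\eps=Ce^Lh^{1/3}$.
\end{proof}

\section{The Conley index and Morse decompositions}\label{sec:index}

In this section $V$ is any combinatorial vector field which is $\eps$-faithful to $v$. By Theorem \ref{thm:conv} the results apply to $V_h$ for all sufficiently small $h$.

\subsection{Index property}
For a nonempty compact set $N$ put $d(x):=\dist(x,N)$ and
\[
a(x):=\sup_{t\ge0}e^{-Lt}d(\varphi_t(x)),\qquad b(x):=\sup_{t\ge0}e^{-Lt}d(\varphi_{-t}(x)).
\]
These are Lipschitz relatives of the Lyapunov functions of \cite{WY73}. Both are $1$-Lipschitz and at least $d$, and their common zero set is $\Inv N$. So $N$ is an isolating neighborhood exactly when its \emph{margin}
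\[
\mu:=\inf_{x\notin\Int N}\max\{a(x),b(x)\}
\]
is positive.

\begin{thm}[Index property]\label{thm:index}
Let $N$ be an isolating neighborhood with margin $\mu$, and let $\eps\le\mu/40$. Then $\cS:=\Inv_VN$ is an isolated invariant set of $V$, and $\su\cS^\infty$ has the pointed homotopy type $\Con(\Inv N)$.
\end{thm}

We prove two lemmas first. For $s\ge0$ the definitions give
\begin{equation}\label{eq:ab}
\begin{split}
a(x)&=\max\Big\{\sup_{0\le t\le s}e^{-Lt}d(\varphi_t(x)),\ e^{-Ls}a(\varphi_s(x))\Big\},\\
b(\varphi_s(x))&=\max\Big\{\sup_{0\le t\le s}e^{-Lt}d(\varphi_{s-t}(x)),\ e^{-Ls}b(x)\Big\}.
\end{split}
\end{equation}
In particular, along an orbit segment of length $s$ in $N$ the function $a$ is multiplied by $e^{Ls}$ and $b$ by $e^{-Ls}$.

\begin{lm}\label{lm:ab}
Let $N$ be compact and let $y$ be the step function of a solution in $N$. For $t\le t'$ we have
\[
a(y(t'))\ge a(y(t))-\eps,\qquad b(y(t'))\le b(y(t))+3\eps .
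\]
If the solution is full, then $a\le\eps$ and $b\le2\eps$ along it. In particular, the positions of $\Inv_VN$ lie in any given neighborhood of $\Inv N$ once $\eps$ is small.
\end{lm}

\begin{proof}
By \eqref{eq:faith} the orbit of $y(t)$ stays within $\eps$ of $N$ up to time $s\le1$, provided $y(t+s)$ is defined. So \eqref{eq:ab} gives
\begin{align*}
a(y(t))&\le\max\{\eps,\ e^{-Ls}(a(y(t+s))+\eps)\},\\
b(y(t+s))&\le\max\{\eps,\ e^{-Ls}b(y(t))\}+\eps .
\end{align*}
For $s=1$ we have $e^{-L}\le1/2$. Hence
\[
a(y(t))\le\max\{\eps,a(y(t+1))\},\qquad b(y(t+1))\le\max\{2\eps,b(y(t))\}.
\]
Dividing $[t,t']$ into unit intervals and a final shorter one gives the first claim. For a full solution, the suprema $a^*$ and $b^*$ along it satisfy $a^*\le\max\{\eps,(a^*+\eps)/2\}$ and $b^*\le\max\{\eps,b^*/2\}+\eps$. This gives the second claim. The last claim follows by compactness.
\end{proof}

Let $N$ now be isolating. Put $R:=\mu/2$ and $Q:=\{a\le R,\ b\le R\}\subset\Int N$. For $0<u<R$ define a compact pair $X(u)=(X_1(u),X_2(u))$ by
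\[
X_2(u):=Q\cap\{a\ge R-u\},\qquad X_1(u):=X_2(u)\cup\big(Q\cap\{b\le u\}\big).
\]
These pairs increase with $u$. The quotient of $X(u)$ is $Y(u)^\infty$, where $Y(u):=\{a<R-u,\ b\le u\}$. Put $u_0:=R/4$ and $u_1:=R/2$.

\begin{lm}\label{lm:classical}
The space $Y(u)^\infty$ represents $\Con(\Inv N)$. The inclusion $X(u_0)\subset X(u_1)$ induces a homotopy equivalence of the quotients.
\end{lm}

\begin{proof}
An orbit starting in $Q$ stays in $Q$ until $a$ reaches $R$. So the set $\{a\le R-u,\ b\le u\}$, with exit set given by $a=R-u$, is an index pair for $\Inv N$. Its quotient is $Y(u)^\infty$. This space carries the semiflow which sends $x$ to $\varphi_t(x)$ if $e^{Lt}a(x)<R-u$, and to $\infty$ otherwise.

Define a map $Y(u_1)^\infty\to Y(u_0)^\infty$ by sending $x$ to $\varphi_1(x)$ if $e^La(x)<R-u_0$, and to $\infty$ otherwise. It is well defined and continuous, because $e^{-L}u_1\le u_0$ and $e^L(R-u_1)\ge R-u_0$. Its two compositions with the map induced by the inclusion are the time-one maps of the semiflows. These are homotopic to the identities.
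\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
We have $h\le\eps\le R/20$. Let $\cK$ be the finite set of vectors $\alpha$ for which $\su\alpha$ meets $Q$. Since $\su\alpha$ has diameter at most $h$, their positions lie in $N$.

For $u\in\{u_0,u_1\}$ and $i=1,2$, let $\cP_i(u)$ consist of the vectors which meet $X_i(u)$, together with all vectors reachable from them by solutions in $\cK$. As $\cP_i(u)$ is closed in $\cK$, the set $Z_i(u):=Q\cap\su{\cP_i(u)}$ is compact. By Lemma \ref{lm:ab} and the Lipschitz property of $a$ and $b$,
\begin{equation}\label{eq:sandwich}
X_i(u)\subset Z_i(u)\subset X_i(u+5\eps).
\end{equation}

Put $\cW(u):=\cP_1(u)\setminus\cP_2(u)$. A vector $\alpha\in\cW(u)$ is reachable from one that meets $\{b\le u\}$, so $b\le u+5\eps$ on $\su\alpha$. It meets $Q$ but not $X_2(u)$, so $a<R-u+\eps$ on $\su\alpha$. Hence $\su{\cW(u)}\subset Q$. It follows that $\su{\cW(u)}$ is locally closed and that the quotient of the pair $Z(u)$ is $\su{\cW(u)}^\infty$.

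By Lemma \ref{lm:ab} the positions of $\cS$ lie in $X_1(u)\setminus X_2(u+5\eps)$. So $\cS\subset\cW(u)$. Conversely, every cycle in $\cW(u)$ lies in $\cS$.

Write $\cW_0:=\cW(u_0)$ and $\cW_1:=\cW(u_1)$. The inclusion $Z(u_0)\subset Z(u_1)$ induces the composition
\[
\su{\cW_0}^\infty\longrightarrow\su{\cW_0\cap\cW_1}^\infty\longrightarrow\su{\cW_1}^\infty .
\]
The first map collapses $\cW_0\cap\cP_2(u_1)$, which is closed in $\cW_0$. The second is the inclusion of $\cW_1\cap\cP_1(u_0)$, which is closed in $\cW_1$. Neither $\cW_0\setminus\cW_1$ nor $\cW_1\setminus\cW_0$ contains a cycle, so both maps are homotopy equivalences by Lemma \ref{lm:collapse}.

Since $u_0+5\eps\le u_1$, we obtain from \eqref{eq:sandwich} the inclusions
\[
X(u_0)\subset Z(u_0)\subset X(u_1)\subset Z(u_1).
\]
On quotients, the first two compose to a homotopy equivalence by Lemma \ref{lm:classical}, and the last two do so by the preceding paragraph. The middle map thus has a left and a right homotopy inverse. Hence $\su{\cW_0}^\infty$ represents $\Con(\Inv N)$.

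It remains to pass from $\cW_0$ to $\cS$. Let $\cA$ consist of $\cS$ and of all vectors reachable from it in $\cW_0$. Then $\cA$ is closed in $\cW_0$. Moreover, $\cA\setminus\cS$ is closed in $\cA$, because a solution in $N$ from $\cS$ to $\cS$ extends to a full one and so lies in $\cS$. Therefore $\su\cS$ is locally closed. Neither $\cW_0\setminus\cA$ nor $\cA\setminus\cS$ contains a cycle, so Lemma \ref{lm:collapse} gives $\su{\cW_0}^\infty\simeq\su\cA^\infty\simeq\su\cS^\infty$.
\end{proof}

\subsection{Morse decompositions}
Disjoint isolated invariant sets $\cM_p\subset\cS$, indexed by a finite poset, form a \emph{Morse decomposition} of $\cS$ if the following holds. For every full solution in $\cS$, the vectors visited infinitely often in the past lie in some $\cM_p$, and those visited infinitely often in the future lie in some $\cM_{p'}$ with $p'\le p$. If $p'=p$, the whole solution lies in $\cM_p$. We allow empty sets $\cM_p$.

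\begin{thm}[Morse decomposition property]\label{thm:morse}
Let $N$ be an isolating neighborhood and let $(M_p)$ be a Morse decomposition of $S=\Inv N$. Let $N_p\subset N$ be disjoint isolating neighborhoods of the sets $M_p$. If $\eps$ is small enough, then the sets $\cM_p:=\Inv_VN_p$ form a Morse decomposition of $\Inv_VN$ for the same order, and $\cM_p$ has the Conley index of $M_p$.
\end{thm}

\begin{proof}
Isolation and the equality of indices follow from Theorem \ref{thm:index}. A finite partial order is the intersection of its linear extensions, so we may assume that $p$ runs through $1,\dots,m$ with the usual order. Adding up Lyapunov functions of attractor--repeller pairs \cite{C78}, we get a continuous function $g$ on $S$ which equals $p$ on $M_p$ and strictly decreases along all other orbits. Extend it continuously to $\R^n$.

Let $c\in\{\frac12,\frac32,\dots,m+\frac12\}$. If $x\in S$, $g(x)\le c$ and $\frac12\le s\le1$, then $g(\varphi_s(x))<c$. By Lemma \ref{lm:ab}, full solutions in $N$ stay close to $S$. So compactness and \eqref{eq:faith} show that for small $\eps$ each of them satisfies
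\begin{equation}\label{eq:barrier}
g(y(t))\le c\quad\Longrightarrow\quad g(y(t'))<c\ \text{ for all }t'\ge t+\tfrac12 .
\end{equation}

Put $K_p:=N\cap\{|g-p|\le\frac12\}$. Then $\Inv K_p=M_p$. By Lemma \ref{lm:ab} we may assume that every full solution in $K_p$ lies in $\cM_p$, and that $|g-p|<\frac12$ on $\cM_p$. By \eqref{eq:barrier}, each cycle in $N$ lies in one of the sets $K_p$, hence in $\cM_p$.

The vectors which a full solution in $N$ visits infinitely often in the past lie on a common cycle, and the same holds for the future. Let these cycles lie in $\cM_p$ and $\cM_{p'}$. Then \eqref{eq:barrier} gives $p'\le p$. If $p'=p$, it also shows that the solution never leaves $K_p$, so the solution lies in $\cM_p$.
\end{proof}

\section{Hyperbolic equilibria}\label{sec:equil}

The field $V_h$ may have many critical cells near a zero of $v$. Near a hyperbolic zero this can be avoided.

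\begin{thm}\label{thm:equil}
Let $p_1,\dots,p_m$ be hyperbolic zeros of $v$, near which $v$ is $C^1$. There are $C>0$ and closed balls $B_i$ centered at $p_i$ with the following property. For all small $h$ there is a combinatorial vector field $V$ on the grid of mesh $h$ such that
\begin{itemize}
\item[(i)] $V$ is $Ch^{1/3}$-faithful to $v$, and $|v|\le Ch$ at its critical cells;
\item[(ii)] $\Inv_VB_i$ is a single critical cell, whose dimension is that of the unstable manifold of $p_i$.
\end{itemize}
\end{thm}

\begin{proof}
We describe the modification at one zero $p$. It is made at all the $p_i$ simultaneously. Let $A:=Dv(p)$ have $u$ eigenvalues with positive real part. Let $D$ be the diagonal matrix whose first $u$ diagonal entries are $1$ and whose other diagonal entries are $-1$.

\emph{Step 1: a modified vector field.} Hyperbolic matrices with $u$ unstable eigenvalues form a connected open set. Choose a smooth path $A_s$ in it, equal to $D$ for $s\le0$ and to $A$ for $s\ge1$. Each $A_s$ has a quadratic Lyapunov function $G_s$ with $dG_s(\xi)(A_s\xi)>|\xi|_2^2$ for $\xi\ne0$. This condition is convex in $G_s$ and open in $A_s$. So we may take $G_s$ smooth in $s$, constant for $s\ge1$, and equal to $\sum_jD_{jj}\xi_j^2$ for $s\le0$.

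Let $\zeta$ be a cell with $|\zeta-p|\le h$ which is extended exactly in the first $u$ directions, and write $\xi:=x-\zeta$. Let $\kappa\in(0,1)$ be small and $R\gg h$; both are fixed below. Put $R_1:=e^{1/\kappa}R$ and $s(\xi):=\kappa\log(|\xi|_2/R)$. Define
\[
w(x):=\begin{cases}A_{s(\xi)}\xi&\text{if }|\xi|_2\le R_1,\\v(x)&\text{if }|\xi|_2\ge2R_1.\end{cases}
\]
In between, interpolate from $A\xi$ to $v(x)$ by a fixed cut-off function of $|\xi|_2/R_1$. As long as $R_1$ is small, $w$ satisfies \eqref{eq:L} with a constant $L'$ independent of $\kappa$, $R$ and $h$. Let $\rho$ correspond to $L'$, and put $R:=K\rho$ with a large constant $K$. Then $|w-v|=O(h^{1/3})$.

Let $\Gamma(\xi):=G_{s(\xi)}(\xi)$. The derivative of $s$ is $O(\kappa/|\xi|)$, and $v(x)-A\xi=o(|x-p|)+O(h)$. So we can fix $\kappa$ and a small ball $B$ about $p$ such that, for small $h$, on $B$ we have
\begin{equation}\label{eq:lyap}
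d\Gamma(w)\ge\tfrac12|\xi|_2^2,\qquad C_1^{-1}|\xi|\le\|w\|\le C_1|\xi| .
\end{equation}
Moreover, $|d\Gamma|\le C_1|\xi|$ and the second derivatives of $\Gamma$ are bounded by $C_1$. The constant $C_1$ does not depend on $K$ or $h$.

\emph{Step 2: the combinatorial field.} Apply Section \ref{sec:constr} to $w$, with one change. For pairs of cells in the \emph{core} $|\xi|_2\le R/2$, replace the threshold $L'h$ in the definition of a link by $0$. Near the core $w=D\xi$, so $w_j$ depends only on $x_j$, and \eqref{eq:sign} still holds. The proofs of Lemmas \ref{lm:class} and \ref{lm:window} and of Theorem \ref{thm:conv} use only \eqref{eq:sign}, the uniqueness of the $j$-link through a cell, and the presence of all links above the threshold $L'h$. So they apply to the resulting field $V$. It is $O(h^{1/3})$-faithful to $w$, hence also to $v$ by Gronwall's inequality.

By \eqref{eq:lyap}, the critical cells in $B$ lie within $O(h)$ of $\zeta$, deep inside the core. There a cell has a $j$-link exactly when $\xi_j\ne0$. This is because $\xi_j=0$ is the midpoint of an edge if $j\le u$, and a vertex if $j>u$. Hence $\zeta$ is a class by itself and is critical. For any other class there, $\xi_{j_1}\ne0$ at the representative. By Lemma \ref{lm:class} the same holds on the whole class, so $j_1$ is complete. Thus $\zeta$ is the only critical cell in $B$, and (i) holds.

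\emph{Step 3: absence of cycles.} Suppose that $B$ contains a cycle of arrows. Its index is constant. We run through it periodically.

Consider a transition starting where $|\xi|_2\le R/4$, so that $\Gamma=G_0$. The passage from tail to head moves the center by $h/2$ in some direction $j$, with the sign of $w_j$. This strictly increases $G_0$. Next we pass to a facet in some direction $d$. If the head has a $d$-link, the facet is the front one, as in Step 1 of Lemma \ref{lm:window}, and $G_0$ increases again. If it has none, then $\xi_d=0$ and $d\le u$, so either facet increases $G_0$.

At a position $x$ with $|\xi|_2>R/4$ apply Lemma \ref{lm:window} with $l=kq$. By \eqref{eq:lyap}, $k$ is as large as we wish if $K$ is large. The displacement over these $l$ transitions is
\[
lh\big(P(x)+O(1/q+1/k)\big),\qquad\text{where }lh=O(|\xi|/q).
\]
By Taylor's formula, $\Gamma$ changes by at least $lh|\xi|\big(\frac1{2C_1}-O(1/q+1/k)\big)$. This is positive once $K$ is large and $h$ is small.

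So $\Gamma$ strictly increases along an infinite subsequence of a periodic solution, which is impossible. Hence every full solution in $B$ begins and ends by resting at $\zeta$. Leaving $\zeta$ lowers the index for good, so the solution is constant. This proves (ii).
\end{proof}

For gradient flows we obtain a discrete Morse theory on the uniform grid with no superfluous critical cells.

\begin{cor}
Let $v=-\nabla g$ with $g$ smooth, and let $N$ be an isolating neighborhood in which all critical points of $g$ are nondegenerate. Let $V$ be given by Theorem \ref{thm:equil} for these points. For small $h$, the field $V$ has no cycle of arrows in $N$, and its critical cells in $N$ correspond bijectively to the critical points, with dimension equal to the Morse index.

If the flow is Morse--Smale, and $p,p'\in N$ are critical points of indices $u+1$ and $u$, then the signed numbers of connecting orbits and of connecting paths of $V$ in $N$ agree up to sign.
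\end{cor}

\begin{proof}
For the first part apply Theorem \ref{thm:morse} to the Morse decomposition into critical points. For the second, apply it to the coarser decomposition in which $p$, $p'$ and the orbits between them form one Morse set. The corresponding combinatorial Morse set contains all solutions in $N$ between the two critical cells. The homology of its index is that of a complex $\Z\to\Z$ whose differential is Forman's signed count \cite{Fo98a}. The homology of the classical index is that of a complex $\Z\to\Z$ whose differential is the signed count of orbits \cite{S90}. The homology of such a complex determines its differential up to sign.
\end{proof}

\section{Hyperbolic sets}\label{sec:hyp}

A chaotic set may have trivial Conley index, as the suspended horseshoe does. We now show that its orbits are nevertheless all present in the combinatorial dynamics. Let $\Lambda=\Inv N_0$, where $N_0$ is an isolating neighborhood near which $v$ is $C^1$. Assume that $\Lambda$ is hyperbolic, contains no equilibria, and has dense periodic orbits.

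We say that a full solution \emph{$\eta$-traces} the orbit of $x$ if $|y(t)-\varphi_{\theta(t)}(x)|\le\eta$ for all $t$, for some increasing homeomorphism $\theta$ of $\R$ such that $\theta$ and $\theta^{-1}$ are $2$-Lipschitz.

\begin{thm}\label{thm:hyp}
For every $\eta>0$ there is $\eps>0$ with the following property. If $V$ is $\eps$-faithful to $v$, then every orbit in $\Lambda$ is $\eta$-traced by a full solution of $V$, and every full solution in $N_0$ $\eta$-traces an orbit in $\Lambda$.
\end{thm}

\begin{proof}
By Lemma \ref{lm:ab}, full solutions in $N_0$ are pseudo-orbits close to $\Lambda$. So the second claim is the shadowing theorem for locally maximal hyperbolic sets \cite{FH19}.

For the first claim, let $\gamma$ be a periodic orbit in $\Lambda$ of period $T_\gamma$. We unfold a tube around it. Put
\[
\Omega:=\{(s,\xi)\mid s\in\R/T_\gamma\Z,\ \xi\perp v(\gamma(s)),\ |\xi|_2<3\delta\},\qquad N:=\{|\xi|_2\le\delta\}.
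\]
All constants below are independent of $\gamma$. For small $\delta$ the map $(s,\xi)\mapsto\gamma(s)+\xi$ is a local diffeomorphism $\Omega\to\R^n$. We lift $v$ and the metric to $\Omega$. The lifted flow has $\dot s=1+O(\delta)$. There is $\kappa>0$ such that the $2\kappa$-neighborhood of $N$ lies in $\{|\xi|_2\le2\delta\}$, and such that the $\kappa$-ball about any point of the latter set is mapped isometrically onto a $\kappa$-ball of $\R^n$. For $\eps\le\kappa/40$, the cells and vectors of $V$ near $N$ lift as well, and the lifted solutions in $N$ satisfy \eqref{eq:faith}.

Theorem \ref{thm:index} holds for $N\subset\Omega$ with the same proof, if we put $d:=\min\{\kappa,\dist(\cdot,N)\}$ and stop the suprema defining $a$ and $b$ when $d$ reaches $\kappa$. Indeed, the orbits of two points at distance less than $\kappa e^{-Lt}$ stay $\kappa$-close up to time $t$. For points farther apart, the term at time $t$ is at most their distance. So $a$ and $b$ are still $1$-Lipschitz. The identities \eqref{eq:ab} were used only for orbit segments within $\eps$ of $N$, and there they remain valid.

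The flow on $\Lambda$ is expansive \cite{FH19}, and $\Lambda$ is locally maximal. So for small $\delta$, in the tube over any orbit of $\Lambda$, the only full orbit in $\{|\xi|_2\le2\delta\}$ is the central one. By compactness of $\Lambda$ there is $T$ such that every orbit through $\bd N$ leaves $\{|\xi|_2\le2\delta\}$ at some time in $[-T,T]$. Hence $\max\{a,b\}\ge\kappa e^{-LT}$ on $\bd N$. As $a$ and $b$ are $1$-Lipschitz and at least $d$, the margin of $N$ is at least $\kappa e^{-LT}/2$.

The set $\Inv N$ is a hyperbolic periodic orbit, and its index is nontrivial. So for $\eps\le\kappa e^{-LT}/80$ there is a full lifted solution in $N$. Let $\theta$ interpolate linearly its $s$-coordinates, lifted to $\R$, at integer times. The slopes of $\theta$ are $1+O(\delta+\eps)$, and the projected solution $O(\delta+\eps)$-traces $\gamma$. With $\delta$ and $\eps$ small, it $\eta$-traces $\gamma$.

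Now let $x\in\Lambda$ be arbitrary, and take periodic points $x^i\to x$ in $\Lambda$. Shift time in the tracing solutions so that $\theta_i(0)=0$. Only finitely many vectors lie near $\Lambda$. So along a subsequence the solutions converge termwise, their transition times converge, and the $\theta_i$ converge locally uniformly. The limit solution $\eta$-traces the orbit of $x$.
\end{proof}

\section{Sampled vector fields}\label{sec:data}

Suppose now that $v$ is unknown. We are given $L$, a set $D\subset\R^n$, and finitely many samples $(p^i,u^i)$ such that every point of $D$ is within $\eta$ of some $p^i$. Call $v$ \emph{consistent} with the data if it satisfies \eqref{eq:L} and $|v(p^i)-u^i|\le\delta$ for all $i$.

Let $w_j(x)$ be $\min_i(u^i_j+L|x-p^i|)$, truncated to $[-L,L]$. Then $w$ satisfies \eqref{eq:L}. Let $V$ be the field of Definition \ref{df:V} built from $w$. With $C$ from Theorem \ref{thm:conv}, put
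\[
\eps:=Ch^{1/3}+e^L(\delta+2L\eta).
\]

\begin{thm}[Validation from samples]\label{thm:data}
Let $N$ be compact, let $\gamma,T>0$, and let $D$ contain the closed $3\gamma$-neighborhood of $N$. Assume that $\eps\le\gamma e^{-2LT}/80$. Consider the following finite condition.
\begin{itemize}
\item[$(*)$] No solution of $V$ stays within $2\gamma$ of $N$ during the time interval $[0,2T]$ and is within $\gamma$ of $\bd N$ at time $T$.
\end{itemize}
If $(*)$ holds, then $N$ is an isolating neighborhood for every consistent $v$, and $\Con(\Inv N)$ is the pointed homotopy type of $\su{\Inv_VN}^\infty$.

Conversely, let $N$ be an isolating neighborhood for $v$. Then there are $\gamma$ and $T$ such that $(*)$ holds for all data which are consistent with $v$ and satisfy the assumptions above.
\end{thm}

\begin{proof}
Let $v$ be consistent and put $\delta':=\delta+2L\eta$. Then $|v-w|\le\delta'$ on $D$. Replace each $v_j$ by the median of $v_j$, $w_j-\delta'$ and $w_j+\delta'$. This preserves \eqref{eq:L} and does not change $v$ on $D$. So we may assume that $|v-w|\le\delta'$ everywhere. By Theorem \ref{thm:conv} and Gronwall's inequality, $V$ is $\eps$-faithful to $v$. Iterating \eqref{eq:faith}, we see that $|y(0)-z|\le\eps$ implies
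\begin{equation}\label{eq:track}
|y(t)-\varphi_t(z)|\le3\eps e^{Lt}\le\gamma\qquad\text{for }0\le t\le2T .
\end{equation}

Assume $(*)$ and let $x\in\bd N$. Every vector has an outgoing transition, so there is an infinite solution starting within $\eps$ of $z:=\varphi_{-T}(x)$. By \eqref{eq:track} and $(*)$, the orbit of $x$ cannot stay within $\gamma$ of $N$ during $[-T,T]$. Hence $\max\{a,b\}\ge\gamma e^{-LT}$ on $\bd N$. As in Section \ref{sec:hyp}, the margin of $N$ is then at least $\gamma e^{-LT}/2\ge40\eps$, and Theorem \ref{thm:index} applies.

Conversely, let $N$ be isolating. By compactness there are $\gamma$ and $T$ such that no orbit segment on $[0,2T]$ stays within $3\gamma$ of $N$ and is within $2\gamma$ of $\bd N$ at time $T$. By \eqref{eq:track}, a solution violating $(*)$ would produce such a segment.
\end{proof}

\end{document}
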